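\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Qbar}{{\bar{\QQ}}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\alower}{\underline{\alpha}}
\newcommand{\aupper}{\overline{\alpha}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Ver}{\operatorname{Vert}}

\begin{document}

\title[Arithmetic degrees and the canonical class]
{Arithmetic degrees, rational curves, and the canonical class}
\author{Claude}
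\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kawaguchi--Silverman conjecture predicts that heights along a
Zariski dense orbit of a rational map grow at the rate of the
dynamical degree. We prove, for arbitrary rational maps in any
dimension, that a counterexample with generic orbit descends to a
factor on which it either violates Vojta's inequality, or makes that
inequality sharp and asymptotically avoids the ramification. For a
class of automorphisms in any dimension we also rule out the sharp
case. It follows that Vojta's conjecture implies the
Kawaguchi--Silverman conjecture for these automorphisms, for generic
orbits of sufficiently ramified primitive maps, and for generic
orbits on Calabi--Yau manifolds of Wehler type.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X/\Qbar$ be a smooth projective variety of dimension $d$, let
$H$ be a very ample divisor, and let $f:X\dashrightarrow X$ be a
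dominant rational map. The \emph{dynamical degrees} of $f$ are
\[
  \lambda_i(f)=\lim_{n\to\infty}\bigl((f^n)^*(H^i)\cdot H^{d-i}\bigr)^{1/n},
\]
and we put $\delta_f=\lambda_1(f)$. Let $h_X\ge1$ be a Weil height
for $H$. If $P\in X(\Qbar)$ has a well-defined forward orbit, then
$\alower_f(P)$ and $\aupper_f(P)$ denote the lower and upper limits of
$h_X(f^n(P))^{1/n}$. When they agree, their common value is the
\emph{arithmetic degree} $\alpha_f(P)$. One always has
\begin{equation}\label{eq:upper}
  \aupper_f(P)\le\delta_f;
\end{equation}
see \cite{KScrelle,Mupper}, and \cite{HuSong} for a sharper bound.

\begin{conjecture}[Kawaguchi--Silverman \cite{KSexamples,KScrelle}]
\label{conj:KS}
If the orbit of $P$ is Zariski dense, then $\alpha_f(P)$ exists and
equals $\delta_f$.
\end{conjecture}

Besides the cases in \cite{KSexamples}, the conjecture is known for
example for surjective endomorphisms of surfaces \cite{MSS,MZ}, for
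automorphisms of hyperk\"ahler manifolds \cite{LS}, and for rational
surface maps with $\lambda_1>\lambda_2$ or $\lambda_2=\lambda_1^2$
\cite{Xie}. Matsuzawa and Wang \cite{MW} obtained lower bounds for
cohomologically hyperbolic maps. The methods for rational maps rest on
the bigness of certain divisors, and they fall short of $\delta_f$
when some ratio $\lambda_i/\lambda_{i-1}$ lies in $[1,\delta_f)$. In
this paper we use the canonical class instead. We do not settle
Conjecture~\ref{conj:KS}. We prove two unconditional theorems on the
structure of a counterexample, and the new cases that we deduce from
them depend on Vojta's conjecture.

The orbit of $P$ is \emph{generic} if each proper closed subset
contains $f^n(P)$ for only finitely many $n$. The dynamical
Mordell--Lang conjecture predicts that dense orbits are generic, and
this is true for automorphisms \cite{BGT}. A \emph{factor} of $(X,f)$
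is a smooth projective variety $Y/\Qbar$ with dominant rational maps
$g:Y\dashrightarrow Y$ and $\pi:X\dashrightarrow Y$ such that
$\pi\circ f=g\circ\pi$. If the orbit of $P$ is generic, then the points
\[
  Q_n=\pi\bigl(f^n(P)\bigr)
\]
are defined for large $n$, form a generic orbit of $g$, and satisfy
$h_Y(Q_n)\ll h_X(f^n(P))$. The map $f$ is \emph{primitive} if it has
no factor with $0<\dim Y<d$. A \emph{model} of $Y$ is a smooth
projective variety over $\Qbar$ with a birational morphism to $Y$; for
large $n$ we regard $Q_n$ as a point of the model. A
\emph{ramification divisor} of $g$ is a prime divisor that $g$ does
not contract and along which $g$ is not \'etale.

Our first theorem makes no assumption on the map.

\begin{theorem}\label{thm:general}
Suppose that $P$ has generic orbit and that $\alower_f(P)<\delta_f$.
Then there is a factor $(Y,g)$ with $\delta_g=\delta_f$ and the
following property. For every $i\ge1$ and $\epsilon>0$ there is a
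model $Y'$ of $Y$ such that
\[
  \limsup_{n\to\infty}
  \frac{h_{K_{Y'}}(Q_n)-h_{R_i'}(Q_n)}{h_Y(Q_n)}\ge-\epsilon,
\]
where $R_i'$ is the strict transform of the sum of the ramification
divisors of $g^i$.
\end{theorem}

This should be compared with the following case of
\cite[Conjecture~3.4.3]{Vojta}.

\begin{conjecture}[Vojta]\label{conj:V}
Let $Z$ be a smooth projective variety over a number field $K$, let
$B$ be a big divisor, and let $\epsilon>0$. Then
$h_{K_Z}\le\epsilon h_B+O(1)$ on $Z(K)$ outside a proper closed subset.
\end{conjecture}

Thus a counterexample with generic orbit either violates
Conjecture~\ref{conj:V} or lies exactly on its boundary. Our second
theorem excludes the boundary case for a class of automorphisms. For
$\theta\in\NS(X)_\RR$, let $W_\theta$ be the smallest subspace of
$\NS(X)_\RR$ that is defined over $\QQ$ and contains $\theta$.

\begin{definition}
A triple $(X,f,\theta)$ is \emph{admissible} if
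\begin{itemize}
\item $X$ has no nonzero holomorphic form of odd degree (for example,
$X$ is rationally connected);
\item $f$ is an automorphism with $\delta_f>1$, and $\theta\ne0$ is a
nef class with $f^*\theta=\delta_f\theta$;
\item $W_\theta$ is spanned by pseudoeffective classes.
\end{itemize}
\end{definition}

Every automorphism has such a nef eigenclass, by the Perron--Frobenius
theorem. Lemma~\ref{lem:square} gives numerical criteria for the last
condition.

\begin{theorem}\label{thm:aut}
Let $(X,f,\theta)$ be admissible, and let $\delta'$ be the least
absolute value greater than $1$ of a Galois conjugate of $\delta_f$.
Suppose that $P$ has Zariski dense orbit and that
$\alpha_f(P)<\delta'$. Then there is a factor $(Y,g)$, with $g$ an
automorphism and $\delta_g=\delta_f$, such that
\[
  h_Y(Q_n)\ll h_{K_Y}(Q_n)\ll n\qquad\text{for large $n$.}
\]
\end{theorem}

Here $\alpha_f(P)$ exists by \cite{KSjordan}. If $\delta_f$ is a Pisot
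or Salem number, then $\delta'=\delta_f$. If in addition $f$ is
primitive, we find unconditionally that a dense orbit has either
$\alpha_f(P)=\delta_f$ or $h_X(f^n(P))=O(n)$.

\begin{theorem}\label{thm:cases}
Assume Conjecture~\textup{\ref{conj:V}}, and let $P$ have generic
orbit. Then $\alpha_f(P)=\delta_f$ in each of the following cases.
\begin{enumerate}
\item[\textup{(a)}] $f$ is primitive, and there is a smooth divisor
$\Delta\subset X$ whose components are ramification divisors of
iterates of $f$ and for which $\kappa(X,K_X+\Delta)\ge1$.
\item[\textup{(b)}] $X\subset(\PP^1)^{d+1}$ is a general hypersurface
of multidegree $(2,\dots,2)$ with $d\ge3$, and $f$ is any composition
of its $d+1$ covering involutions.
\item[\textup{(c)}] $(X,f,\theta)$ is admissible for some $\theta$,
and $\delta_f$ is a Pisot or Salem number. This includes all
automorphisms of rationally connected varieties for which $\delta_f$
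is a quadratic irrational and $\lambda_2(f)<\delta_f^2$.
\end{enumerate}
\end{theorem}

In (a) we are free to replace $X$ by a model. If $X$ is rationally
connected and $d\ge2$, then adjunction shows that $h^0(K_X+\Delta)$ is
the sum of the geometric genera of the components of $\Delta$, so it
suffices that this sum be at least $2$. The maps in (b) are among the
reversible Calabi--Yau systems whose arithmetic degrees are asked
about in \cite{KSexamples}.

Section~\ref{sec:slow} constructs factors from rational curves of slow
degree growth. Theorems~\ref{thm:general}, \ref{thm:aut}
and~\ref{thm:cases} are proved in Sections~\ref{sec:general},
\ref{sec:aut} and~\ref{sec:cases}.

\begin{remark}
Several ideas are borrowed. Viewing limits of heights as movable curve
classes comes from the theory of globally valued fields \cite{GVF}.
The quotient in Section~\ref{sec:slow} adapts the rational quotients
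of Campana and Koll\'ar--Miyaoka--Mori \cite[Chapter~IV]{Kollar}; nef
reductions of eigenclasses of automorphisms appear in \cite{Zhang}.
The use of hard Lefschetz and a nonzero Euler characteristic to
produce divisors follows \cite{DPS,LP}. Part~(b) of
Theorem~\ref{thm:cases} is the easiest. It rests on Silverman's
observation \cite{Sgcd} that Conjecture~\ref{conj:V} bounds the heights
of exceptional divisors, which Matsuzawa \cite{Mvojta} has applied to
orbits.
\end{remark}

\section{Slow rational curves}\label{sec:slow}

In this section $\delta_f>1$. A point of $X(\CC)$ is
\emph{$\Qbar$-generic} if it lies in no proper closed subset defined
over $\Qbar$. The group $\Aut(\CC/\Qbar)$ permutes these points
transitively, and every iterate of $f$ is defined and \'etale at them.
We fix such a point $x$.

For each $n$, choose a model $X_n$ on which $f,\dots,f^n$ become
morphisms to $X$, and for $k\le n$ let $H_k$ be the pullback of $H$ to
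$X_n$ by $f^k$.

\begin{definition}
Let $u:\PP^1\to X_\CC$ be a nonconstant morphism whose image contains
a $\Qbar$-generic point, and put $\deg_k(u)=\deg(f^k\circ u)^*H$. We
call $u$ a \emph{slow rational curve} if there are constants $A$ and
$1\le\beta<\delta_f$ such that $\deg_k(u)\le A\beta^k$ for all $k\ge0$.
\end{definition}

Let $M_n(A,\beta)$ be the set of nonconstant $u$ with $u(0)=x$ and
$\deg_k(u)\le A\beta^k$ for $0\le k\le n$, and let
$M(A,\beta)=\bigcap_nM_n(A,\beta)$. The set $M_0(A,\beta)$ is a scheme
of finite type over $\CC$. On it each $\deg_k$ is lower
semicontinuous: if we substitute $u$ into forms over $\Qbar$ defining
$f^k$, the resulting forms are not all zero, and the degree of their
greatest common divisor is upper semicontinuous. So the sets
$M_n(A,\beta)$ are closed and decreasing, and therefore
\begin{equation}\label{eq:stable}
  M_n(A,\beta)=M(A,\beta)\qquad\text{for large $n$.}
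\end{equation}

\begin{lemma}\label{lem:bend}
Let $t>0$ and $1\le\beta<\delta_f$ be rational, and put
$L_n=\sum_{k=0}^n\beta^{-k}H_k$. If $K_{X_n}+tL_n$ fails to be
pseudoeffective for every $n$, then $(X,f)$ has a slow rational curve.
\end{lemma}

\begin{proof}
A divisor that is not pseudoeffective has negative degree on some
covering family of curves \cite[Theorem~0.2]{BDPP}. After applying an
element of $\Aut(\CC/\Qbar)$, we obtain a curve $C\subset X_{n,\CC}$
through $x$ with $-K_{X_n}\cdot C>tL_n\cdot C$. The divisor $L_n$ is
nef, so bend and break (\cite{MM}, \cite[II.5.8]{Kollar}) gives a
rational curve $R$ through $x$ with
\[
  L_n\cdot R\le2d\,\frac{L_n\cdot C}{-K_{X_n}\cdot C}\le\frac{2d}{t}.
\]
Since $R$ contains $x$, it is not contracted in $X$. Hence
$M_n(2d/t,\beta)$ is nonempty for all $n$, and we conclude by
\eqref{eq:stable}.
\end{proof}

\begin{proposition}\label{prop:quotient}
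Suppose that $(X,f)$ has a slow rational curve. Then it has a factor
$\pi:(X,f)\dashrightarrow(Y,g)$ with $0<\dim Y<d$ and
$\delta_g=\delta_f$. The closure $Z$ of the fiber through $x$ is
irreducible and rationally connected. If $r=\dim Z$ and $Z_k$ is its
strict transform in $X_k$, then for some $\beta<\delta_f$,
\begin{equation}\label{eq:relative}
  H_k\cdot H_0^{r-1}\cdot Z_k=O(\beta^k).
\end{equation}
\end{proposition}

\begin{proof}
Let $V(A,\beta)$ be the closure of the union of the curves in
$M(A,\beta)$. It is stable under $\Aut(\CC/\Qbar(x))$, so its
components are defined over the algebraic closure $k_0$ of $\Qbar(x)$.
Among all components of all $V(A,\beta)$ with $\beta<\delta_f$, choose
one of maximal dimension $r\ge1$. Call it $Z$, and fix corresponding
rational constants $A$ and $\beta$. The curves of some irreducible
component of $M(A,\beta)$ sweep out a dense subset of $Z$, so $x\in Z$.

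Let $y\in Z(\CC)$ be generic over $k_0$. Then $y$ is $\Qbar$-generic
in $X$, differs from $x$, and lies on some $u\in M(A,\beta)$. We claim
that every slow rational curve $v$ through $y$ lies in $Z$.

Choose $A'$ and $\beta\le\beta'<\delta_f$ with
$\deg_k(v)\le A'\beta'^k$, and choose $n$ so that \eqref{eq:stable}
holds for $(A+A',\beta')$. The lifts of $u$ and $v$ to $X_n$ meet at
$y$. They are free, because the non-free rational curves lie in
countably many proper closed subsets defined over $\Qbar$
\cite[II.3.11]{Kollar}. A tree of free rational curves can be smoothed
keeping one point fixed \cite[II.7.6]{Kollar}. So $u\cup v$ is a limit
of rational curves on $X_n$ through $x$ whose degree against $H_k$ is
$\deg_k(u)+\deg_k(v)$ for $k\le n$. These curves belong to
$M_n(A+A',\beta')=M(A+A',\beta')$, so $v$ lies in $V(A+A',\beta')$. By
the maximality of $r$, the variety $Z$ is a component of this set, and
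$y$ lies on no other component. This proves the claim.

For a $\Qbar$-generic point $z$, let $U(z)$ be the closure of the union
of all slow rational curves through $z$. These sets are conjugate under
$\Aut(\CC/\Qbar)$, and we have shown that
$U(y)\subset Z\subset U(x)$. Thus all of them are irreducible of
dimension $r$, and $U(y)=Z=U(x)$. Since $U(x)$ is defined over
$\Qbar(x)$, its Chow coordinates give a dominant rational map
$\pi:X\dashrightarrow Y$ over $\Qbar$ with $\pi(z)=[U(z)]$. The map
$\pi$ is constant on $Z$. Conversely, the $\Qbar$-generic points $z$
are dense in the fiber through $x$, and each of them satisfies
$z\in U(z)=Z$. So $Z$ is the closure of this fiber. It is rationally
connected, since its general point $x$ is joined to a dense set of
points by rational curves.

The map $f$ takes slow rational curves to slow rational curves, so it
maps $U(z)$ into $U(f(z))$, and it does so dominantly because the
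dimensions agree. Hence $\pi\circ f$ is constant on $Z$, and
$\pi\circ f=g\circ\pi$ for some dominant $g$. We replace $Y$ by a
resolution.

Now put $L=H_0+\beta^{-k}H_k$. The point $x$ is smooth on $Z_k$, and a
dense subset of $Z_k$ is covered by curves through $x$ of $L$-degree at
most $2A$. So every effective divisor in $|mL|_{Z_k}|$ has multiplicity
at most $2Am$ at $x$. Asymptotic Riemann--Roch for the nef divisor $L$
then gives
\[
  r\beta^{-k}\,H_k\cdot H_0^{r-1}\cdot Z_k\le L^r\cdot Z_k\le(2A)^r,
\]
which is \eqref{eq:relative}. As $\beta<\delta_f$, this forces $r<d$.
It also shows that the first relative dynamical degree
$\lambda_1(f|\pi)$ is at most $\beta$. The product formula
$\delta_f=\max\{\delta_g,\lambda_1(f|\pi)\}$ of \cite{DN} now gives
$\delta_g=\delta_f$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

Let $(Q_n)$ be a generic orbit of a dominant rational map
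$g:Y\dashrightarrow Y$ with $\dim Y>0$, and let $H$ now denote the
divisor defining $h_Y$. The orbit is defined over a number field, so
$h_Y(Q_n)\to\infty$ by Northcott's theorem. Given integers
$n_j\to\infty$, fix a nonprincipal ultrafilter on the indices $j$. For
$k\ge0$ and a divisor $D$ on any model of $Y$, put
\[
  \gamma_k(D)=\lim_j\frac{h_D(Q_{n_j+k})}{h_Y(Q_{n_j})},
\]
the limit being taken along the ultrafilter.

The height of a big divisor dominates a positive multiple of any other
height outside a proper closed subset. Since the orbit is generic,
$\gamma_k(D)$ is therefore finite, linear in $D$, positive for big $D$,
and nonnegative for pseudoeffective $D$. It is unchanged by pullback
to a higher model. If $g^i$ induces a morphism $Y'\to Y''$ between
models, then for $D$ on $Y''$ we have
\begin{equation}\label{eq:shift}
  \gamma_k\bigl((g^i)^*D\bigr)=\gamma_{k+i}(D).
\end{equation}

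We prove a slightly stronger statement than Theorem~\ref{thm:general}
requires.

\begin{proposition}\label{prop:canonical}
Suppose that $(Y,g)$ has no slow rational curve and that
$\liminf h_Y(Q_n)^{1/n}<\delta_g$. Then the $n_j$ can be chosen so that
for all $k\ge0$, $i\ge1$ and $\epsilon>0$ there is a model $Y'$ with
\[
  \gamma_k(K_{Y'}-R_i')\ge-\epsilon.
\]
\end{proposition}

\begin{proof}
Choose rational numbers $\beta_0$ and $\beta$ with
\[
  \liminf h_Y(Q_n)^{1/n}<\beta_0<\beta<\delta_g,
\]
and put $a_n=\log h_Y(Q_n)-n\log\beta_0$. This sequence is unbounded
below, and $a_{n+1}\le a_n+O(1)$.

For each $j$ there are arbitrarily large $n$ such that $a_{n+k}\le a_n$
for $1\le k\le j$. Otherwise $(a_n)$ would increase along a sequence of
indices with gaps at most $j$, and would then be bounded below. Choose
such an $n_j\ge j$. Then
\[
  \gamma_k(H)\le\beta_0^k\qquad\text{for all $k\ge0$.}
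\]

We claim that
\begin{equation}\label{eq:nonneg}
  \sup_{Y''}\gamma_k(K_{Y''})\ge0\qquad\text{for all $k\ge0$,}
\end{equation}
where $Y''$ runs over all models. Suppose instead that
$\gamma_k(K_{Y''})\le-c<0$ for every model. Form the models $Y_n$ and
the divisors $L_n$ of Lemma~\ref{lem:bend} for $(Y,g)$. By
\eqref{eq:shift},
\[
  \gamma_k(L_n)\le\beta_0^k\sum_{i\ge0}(\beta_0/\beta)^i,
\]
a bound that does not depend on $n$. So for one small rational $t>0$
we have $\gamma_k(K_{Y_n}+tL_n)<0$ for all $n$. None of these divisors
is pseudoeffective, and Lemma~\ref{lem:bend} produces a slow rational
curve. This contradiction proves \eqref{eq:nonneg}.

Given $k$, $i$ and $\epsilon$, choose $Y''$ with
$\gamma_{k+i}(K_{Y''})\ge-\epsilon$, and choose $Y'$ such that $g^i$
induces a morphism $Y'\to Y''$. By the ramification formula,
$K_{Y'}-(g^i)^*K_{Y''}-R_i'$ is linearly equivalent to an effective
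divisor. The proposition now follows from \eqref{eq:shift}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:general}}]
Choose a factor $(Y,g)$ of least dimension with $\delta_g=\delta_f$.
By Proposition~\ref{prop:quotient} it has no slow rational curve.
Since $h_Y(Q_n)\ll h_X(f^n(P))$, we may apply
Proposition~\ref{prop:canonical} with $k=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:aut}}\label{sec:aut}

Let $(X,f,\theta)$ be admissible, and write $\delta=\delta_f$ and
$W=W_\theta$. Hodge symmetry gives $\chi(\Ocal_X)\ge1$ and
$\Pic(X)_\RR=\NS(X)_\RR$. The space $W$ is stable under $f^*$ and is
killed by the minimal polynomial of $\delta$ evaluated at $f^*$. So the
eigenvalues of $f^*$ on $W$ are conjugates of $\delta$, and none is a
root of unity. A curve class is \emph{movable} if it is nonnegative on
all pseudoeffective divisors.

We need two lemmas. The first recognizes admissible factors, and the
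second produces twisted differential forms.

\begin{lemma}\label{lem:descent}
Let $\Qbar\subset F\subsetneq\Qbar(X)$ be a subfield that is
algebraically closed in $\Qbar(X)$ and satisfies $f^*F\subset F$.
\begin{enumerate}
\item[\textup{(a)}] There are a model $X'$ of $X$, a smooth projective
variety $Y$ with function field $F$, and a morphism $\pi:X'\to Y$
inducing the inclusion of $F$, such that $f$ induces automorphisms $f$
of $X'$ and $g$ of $Y$.
\item[\textup{(b)}] Let $\Ver\subset\NS(X')_\RR$ be spanned by the
prime divisors that do not dominate $Y$. If $W\subset\Ver$, then
$\theta=\pi^*\theta_Y$ for some $\theta_Y$, the triple
$(Y,g,\theta_Y)$ is admissible, and $\delta_g=\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The field $f^*F$ is algebraically closed in $\Qbar(X)$ and has the
same transcendence degree as $F$, so $f^*F=F$. Hence $f$ permutes the
general fibers of the fibration defined by $F$, and it acts by an
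automorphism on the normalization of the closure of this family in the
Chow variety of $X$. Let $Y$ be an equivariant resolution of this
normalization, and let $X'$ be an equivariant resolution of the graph
of $X\dashrightarrow Y$.

(b) Let $U\subset Y$ be the largest open set over which $\pi$ is
smooth. The fibers of $\pi$ are connected, so $\Ver$ is spanned by
$\pi^*\NS(Y)_\RR$ together with the finitely many prime divisors over
$Y\smallsetminus U$. These are permuted by $f$, so $f^*$ has finite
order on $\Ver/\pi^*\NS(Y)_\RR$. Hence $W\subset\pi^*\NS(Y)_\RR$. The
map $\pi^*$ is injective, equivariant and defined over $\QQ$, and a
class is nef or pseudoeffective if its pullback is. Finally,
holomorphic forms on $Y$ pull back injectively to $X'$.
\end{proof}

\begin{lemma}\label{lem:forms}
There is an integer $p$ such that the classes in $W$ of the line
bundles $D$ with $H^0(X,\Omega^p_X\otimes D)\ne0$ are Zariski dense
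in $W$.
\end{lemma}

\begin{proof}
We work over $\CC$. We first recall why $\theta$ contains a positive
closed current with continuous potentials (cf.\ \cite{DS}). Represent
$\theta$ by a smooth form $\omega$, and write
$\delta^{-1}f^*\omega=\omega+dd^cu$ with $u$ smooth. The current
\[
  S=\omega+dd^c\sum_{n\ge0}\delta^{-n}u\circ f^n
\]
has continuous potentials and satisfies $f^*S=\delta S$. Since
$\theta$ is pseudoeffective, there is an integrable $\psi\le0$ with
$S+dd^c\psi\ge0$, and so $S+dd^c(\delta^{-n}\psi\circ f^n)\ge0$. By
Skoda's integrability theorem and the boundedness of the Jacobian of
$f^{-1}$, the set $\{\psi\circ f^n<-s\}$ has volume at most
$C^{n+1}e^{-cs}$ for some $c,C>0$. Thus
$\|\psi\circ f^n\|_{L^1}=O(n)$, and letting $n\to\infty$ gives $S\ge0$.

Choose a basis $w_1,\dots,w_m$ of $W$ consisting of pseudoeffective
classes, and a positive closed current $T_i$ in each $w_i$. Let
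\[
  B=\Bigl\{\sum t_iw_i:0<t_i<\epsilon\Bigr\},
\]
with $\epsilon$ so small that the currents $\sum t_iT_i$ have all
Lelong numbers less than $1$. Let $\Lambda$ be the set of integral
classes in $\RR_{>0}\theta+B$. A line bundle $D$ with class in
$\Lambda$ has a singular metric of curvature $sS+\sum t_iT_i\ge0$,
whose multiplier ideal is trivial by Skoda's lemma. For such a bundle,
the hard Lefschetz theorem of Demailly, Peternell and Schneider
\cite{DPS} gives surjections
\begin{equation}\label{eq:HL}
  H^0(X,\Omega_X^{d-q}\otimes D)\longrightarrow H^q(X,K_X\otimes D),
  \qquad0\le q\le d.
\end{equation}

The set $\Lambda$ is Zariski dense in $W$. Indeed, let $\Phi$ be a
nonzero polynomial on $W$. Choose a ball $B'\subset B$ on whose closure
the leading coefficient of $\Phi(s\theta+\eta)$, viewed as a polynomial
in $s$, has no zero. Since $\theta$ lies in no proper rational subspace
of $W$, Kronecker's theorem gives integral classes $s\theta+\eta$ with
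$\eta\in B'$ and $s$ arbitrarily large. For large $s$, the polynomial
$\Phi$ does not vanish at them.

By Riemann--Roch, $\chi(K_X\otimes D)$ is a polynomial in the class of
$D$. Its value at $0$ is $(-1)^d\chi(\Ocal_X)\ne0$, so it is nonzero on
a Zariski dense subset of $\Lambda$. For each $D$ in this subset one of
the targets in \eqref{eq:HL} is nonzero, and a single $q$ works on a
smaller dense subset.
\end{proof}

The next proposition is the geometric heart of Theorem~\ref{thm:aut}.

\begin{proposition}\label{prop:fibration}
Let $\gamma\ne0$ be a movable class such that
\[
  f_*\gamma=\lambda\gamma\ \text{ with }\ 0<\lambda<\delta,
  \qquad W\cdot\gamma=0,\qquad K_X\cdot\gamma\le0.
\]
Then $(X,f)$ has an admissible factor of smaller dimension with the
same dynamical degree.
\end{proposition}

\begin{proof}
Slopes are taken with respect to $\gamma$. In each of two cases we find
a field to which Lemma~\ref{lem:descent}(b) applies.

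\medskip\noindent
\textbf{Case 1.} \emph{$T_X$ has a subsheaf of positive slope.}

We use two results of Campana and P\u aun \cite{CP}. First, the maximal
destabilizing subsheaf $\Fcal\subset T_X$ has positive slope, so it is
a foliation with algebraic leaves. Second, for a foliation with
algebraic leaves and an ample $\QQ$-divisor $A$,
\begin{equation}\label{eq:CP}
  K_X+A\text{ pseudoeffective}\quad\Longrightarrow\quad
  K_\Fcal+A\text{ pseudoeffective},
\end{equation}
where $K_\Fcal=-\det\Fcal$. This is their positivity theorem for
relative adjoint divisors \cite[Theorem~3.4]{CP}. One applies it to the
fibration by leaves, on a model where every divisor with image of
codimension at least two in the base is exceptional over $X$, with a
general boundary equivalent to the pullback of $A$, and then pushes
forward to $X$.

Choose a rational $\beta$ with $\max\{1,\lambda\}<\beta<\delta$, and
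form the ample divisors $L_n$ of Lemma~\ref{lem:bend} on $X_n=X$. The
numbers $L_n\cdot\gamma$ are bounded and $K_\Fcal\cdot\gamma<0$. So for
one small rational $t>0$, no $K_\Fcal+tL_n$ is pseudoeffective. By
\eqref{eq:CP} and Lemma~\ref{lem:bend} there is a slow rational curve.

Let $F$ be the function field of the factor given by
Proposition~\ref{prop:quotient}, and let $X'\to Y$ be as in
Lemma~\ref{lem:descent}(a). Choose $C$ such that $CH-\theta$ is ample.
Then every $CH_k-\delta^k\theta$ is ample, and \eqref{eq:relative}
gives $\theta\cdot H^{r-1}\cdot Z=0$. On the fiber $Z'\subset X'$ over
$Z$, the class $\theta$ is nef and $H$ is nef and big, so $\theta$ is
numerically trivial on $Z'$. The kernel of restriction to $Z'$ is
defined over $\QQ$, so it contains $W$. Since $Z'$ is smooth and
rationally connected, a numerically trivial line bundle on it is
trivial. As $Z'$ is a geometric generic fiber, it follows that
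$W\subset\Ver$.

\medskip\noindent
\textbf{Case 2.} \emph{$T_X$ has no subsheaf of positive slope.}

Since $K_X\cdot\gamma\le0$, the bundle $T_X$ is semistable of slope
zero. By the tensor product theorem for movable classes \cite{GKP},
so is every $\bigwedge^r\Omega_X^p$. Call an effective divisor $E$
\emph{null} if $E\cdot\gamma=0$. Its components are then null as well.
We first show that
\begin{equation}\label{eq:null}
  \text{$W$ lies in the span of the null prime divisors.}
\end{equation}

Take nonzero sections $s_D$ of $\Omega_X^p\otimes D$ as in
Lemma~\ref{lem:forms}. Let $s_{D_1},\dots,s_{D_r}$ be a maximal family
that is linearly independent at the generic point of $X$. Their
exterior product spans a saturated line subsheaf
$N\subset\bigwedge^r\Omega_X^p$, and $N\cdot\gamma\le0$ by
semistability. Every $s_D$ lies in the generic span of the $s_{D_i}$.
So for some $i$, replacing $s_{D_i}$ by $s_D$ in the exterior product
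gives a nonzero section of
\[
  N+D+\sum_{j\ne i}D_j.
\]
Its divisor is null, because $W\cdot\gamma=0$. A single index $i$ works
for a Zariski dense set of classes $D$, and the differences of these
classes span $W$. This proves \eqref{eq:null}.

Let $F$ be the set of rational functions whose polar divisor is null.
It is a field, since the zero and polar divisors of a function are
linearly equivalent. It is algebraically closed in $\Qbar(X)$, since
the poles of a root of a monic polynomial lie among the poles of the
coefficients. It is stable under $f^*$ because $\gamma$ is an
eigenvector, and it is a proper subfield because $H\cdot\gamma>0$.

Take $\pi:X'\to Y$ as in Lemma~\ref{lem:descent}(a), and call a divisor
on $X'$ null if its pushforward to $X$ is null. A prime divisor that
does not dominate $Y$ is a pole of some function in $F$, so it is null.
The null prime divisors that dominate $Y$ are linearly independent
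modulo $\Ver$. Indeed, a relation would give a function whose divisor
has only null components, some of which dominate $Y$. Such a function
lies in $F$, which is impossible. Hence there are only finitely many of
these divisors, and $f$ permutes them. So $f^*$ has finite order on the
span of the null divisors modulo $\Ver$. No eigenvalue on $W$ is a root
of unity, so \eqref{eq:null} gives $W\subset\Ver$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:aut}}]
The orbit of $P$ is generic by \cite{BGT}. Choose an admissible factor
$(Y,g,\theta_Y)$ of least dimension with $\delta_g=\delta$, and choose
$\beta$ with $\alpha_f(P)<\beta<\delta'$. Fix Weil heights for a basis
of $\Pic(Y)_\RR=\NS(Y)_\RR$ and extend them linearly. Then
$D\mapsto h_D(Q_n)$ is a curve class $v_n$, and
\[
  v_{n+1}=g_*v_n+O(1),\qquad
  \|v_n\|\asymp h_Y(Q_n)\to\infty,\qquad\|v_n\|=O(\beta^n).
\]
Solving the recursion forward shows that the components of $v_n$ in the
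generalized eigenspaces of $g_*$ with eigenvalues of absolute value
less than $1$ are bounded. Solving it backward, and using
$\|v_n\|=O(\beta^n)$, shows the same for absolute values greater than
$\beta$. So every limit point of $v_n/\|v_n\|$ lies in the sum $E$ of
the remaining generalized eigenspaces. Every limit point is also
movable, because the orbit is generic.

The movable classes $\gamma\in E$ with $K_Y\cdot\gamma\le0$ form a
closed convex cone that contains no line and is preserved by $g_*$.
Suppose that this cone is nonzero. By the Perron--Frobenius theorem it
contains an eigenvector $\gamma$ with eigenvalue $\lambda\in[1,\beta]$.
This $\lambda$ is not a conjugate of $\delta$, so
$W_{\theta_Y}\cdot\gamma=0$. Proposition~\ref{prop:fibration} then
contradicts the minimality of $Y$.

Thus $K_Y$ is positive on every limit point of $v_n/\|v_n\|$, and by
compactness $h_{K_Y}(Q_n)\gg h_Y(Q_n)$ for large $n$. Finally
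$g^*K_Y\sim K_Y$, so $h_{K_Y}(Q_{n+1})=h_{K_Y}(Q_n)+O(1)$ and
$h_{K_Y}(Q_n)\ll n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cases}}\label{sec:cases}

We assume Conjecture~\ref{conj:V} and write $P_n=f^n(P)$. By
\eqref{eq:upper} we may suppose that $\delta_f>1$, and it suffices to
prove that $\alower_f(P)\ge\delta_f$.

\subsection{Proof of Theorem~\ref{thm:cases}(a)}

Suppose that $\alower_f(P)<\delta_f$. Since $f$ is primitive, it has no
slow rational curve by Proposition~\ref{prop:quotient}. Let $n_j$ and
$\gamma_k$ be given by Proposition~\ref{prop:canonical} for the orbit
$(P_n)$. Conjecture~\ref{conj:V} says that
\begin{equation}\label{eq:vojta}
  \gamma_k(K_{X'})\le0\qquad\text{for all $k$ and all models $X'$.}
\end{equation}

Fix $k$ and $\epsilon>0$. By Proposition~\ref{prop:canonical} and
\eqref{eq:vojta}, each component of $\Delta$ has a strict transform on
some model on which $\gamma_k$ is as small as we like. Passing to a
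higher model can only decrease this value. So there is one model
$\mu:X'\to X$ on which the strict transform $\Delta'$ of $\Delta$
satisfies $\gamma_k(\Delta')\le\epsilon$. Since $\Delta$ is smooth, the
pair $(X,\Delta)$ is canonical, that is,
$K_{X'}+\Delta'-\mu^*(K_X+\Delta)$ is effective. Hence
$\gamma_k(K_X+\Delta)\le\epsilon$, and so
\begin{equation}\label{eq:adjoint}
  \gamma_k(K_X+\Delta)\le0\qquad\text{for all $k\ge0$.}
\end{equation}

Let $F$ be the set of $\varphi\in\Qbar(X)$ such that
\[
  \lim_j\frac{h\bigl(\varphi(P_{n_j+k})\bigr)}{h_X(P_{n_j})}=0
  \qquad\text{for all $k\ge0$.}
\]
The elementary height inequalities show that $F$ is a field, and
clearly $f^*F\subset F$. By \eqref{eq:adjoint}, it contains the ratio of
any two nonzero sections of $m(K_X+\Delta)$, so it contains a
nonconstant function. On the other hand, $d$ algebraically independent
functions define a generically finite map to $(\PP^1)^d$. The pullback
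of an ample divisor by this map is big, so $\gamma_0$ is positive on it,
and the functions cannot all lie in $F$. Thus $F$ defines a factor of
dimension strictly between $0$ and $d$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:cases}(b)}

We begin with a more general statement.

\begin{proposition}\label{prop:psef}
Assume Conjecture~\textup{\ref{conj:V}}. Suppose that $K_X$ is
pseudoeffective, that $\delta_f>1$, and that there are classes
$\theta^\pm\in\NS(X)_\RR$ with big sum satisfying
$f^*\theta^+=\delta_f\theta^+$ and $f^*\theta^-=\rho\theta^-$, where
$0\le\rho<1$. Then every generic orbit has arithmetic degree $\delta_f$.
\end{proposition}

\begin{proof}
Let $\mu:X'\to X$ resolve $f$. Every exceptional prime divisor $E$
appears with positive coefficient in $K_{X'}-\mu^*K_X$. Since $K_X$ is
pseudoeffective, Conjecture~\ref{conj:V} gives
$h_E(P_n)=o(h_X(P_n))$. Put $a_n=h_{\theta^+}(P_n)$,
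$b_n=h_{\theta^-}(P_n)$ and $s_n=a_n+b_n$. Then
$s_n\asymp h_X(P_n)\to\infty$, and
\[
  a_{n+1}=\delta_fa_n+o(s_n),\qquad b_{n+1}=\rho b_n+o(s_n).
\]
Choose $\eta>0$ with $\rho+\delta_f\eta<1$. If $|a_n|\le\eta s_n$ held
for all large $n$, then $s_n$ would eventually decrease. So
$|b_n|\le(1+\eta^{-1})|a_n|$ for arbitrarily large $n$. Once $n$ is
large enough, the two recursions carry this inequality from $n$ to
$n+1$. Hence it holds for all large $n$, and then
$|a_{n+1}/a_n|\to\delta_f$ and $h_X(P_n)\asymp|a_n|$.
\end{proof}

Now let $X$ be as in (b), and let $D_0,\dots,D_d$ be the pullbacks of a
point from the $d+1$ factors. Then $K_X\sim0$. The involutions
$\sigma_i$ are isomorphisms in codimension one, and by \cite{CO},
\[
  \sigma_i^*D_j=D_j\quad(j\ne i),\qquad
  \sigma_i^*D_i=-D_i+2\sum_{j\ne i}D_j.
\]
So pullback is functorial, and $\delta_f$ is the spectral radius of
$f^*$ on the span of the $D_i$. The dual action on
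$t=(t_0,\dots,t_d)$ is generated by reflections for the Lorentzian form
\[
  q(t)=2\sum t_i^2-s(t)^2,\qquad s(t)=\sum t_i,
\]
and it preserves the cone $\mathcal{C}=\{q\le0,\ s\ge0\}$.

Let $\gamma\ne0$ be movable, and put $t_i=D_i\cdot\gamma$. We claim that
$t\in\mathcal{C}$. Since pullback preserves effective divisors, every
vector in the orbit of $t$ has nonnegative coordinates. Suppose that
$q(t)>0$, and let $t_i$ be the largest coordinate. Then
$2t_is(t)\ge q(t)+s(t)^2$, so $\sigma_i$ decreases $s$ by
$2(2t_i-s(t))\ge2q(t)/s(t)$. Repeating this step eventually makes $s$
nonpositive, which is absurd. This proves the claim.

Since $\delta_f>1$, the map $f$ acts as a loxodromic isometry. So there
are linear forms $\theta^\pm$, with eigenvalues $\delta_f^{\pm1}$, that
are nonnegative on $\mathcal{C}$ and have no common zero on
$\mathcal{C}\smallsetminus\{0\}$. The divisor class $\theta^++\theta^-$
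is then positive on every nonzero movable class, so it is big. Now
apply Proposition~\ref{prop:psef}. \qed

\subsection{Proof of Theorem~\ref{thm:cases}(c)}

Here $\delta'=\delta_f$. If $\alpha_f(P)<\delta_f$, then
Theorem~\ref{thm:aut} gives a generic orbit with
$h_{K_Y}(Q_n)\gg h_Y(Q_n)$, contrary to Conjecture~\ref{conj:V}. The
dynamical degree of an automorphism is an algebraic unit, and a
quadratic unit greater than $1$ is a totally real Pisot number. So the
last assertion of (c) follows from the next lemma, which is
unconditional.

\begin{lemma}\label{lem:square}
Let $f$ be an automorphism with $\delta_f>1$ and
$\lambda_2(f)<\delta_f^2$, and let $\theta\ne0$ be a nef class with
$f^*\theta=\delta_f\theta$. Suppose that $\delta_f$ is totally real, or
that the products of pairs of classes in $W_\theta$ span a line in
$H^4(X,\RR)$. Then $W_\theta$ is spanned by pseudoeffective classes.
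\end{lemma}

\begin{proof}
Let $w\ne0$ be a real divisor class with $w^2=0$ in $H^4(X,\RR)$. By the
Hodge index theorem, $w\cdot A_1\cdots A_{d-1}\ne0$ for all ample
classes $A_i$ on any model of $X$. By continuity, this number has the
sign of $w\cdot H^{d-1}$. The pushforwards of the classes
$A_1\cdots A_{d-1}$ generate the closed cone of movable classes
\cite{BDPP}, so $w$ or $-w$ is pseudoeffective. It therefore suffices
to span $W_\theta$ by real classes of square zero.

The spectral radius of $f^*$ on $H^{2,2}(X)$ is
$\lambda_2(f)<\delta_f^2$, so the product of any two
$\delta_f$-eigenclasses vanishes. By the Hodge index theorem, the
$\delta_f$-eigenspace is the line spanned by $\theta$. We may thus
assume that $\theta$ is defined over $\QQ(\delta_f)$. Its Galois
conjugates have square zero and span $W_\theta\otimes\CC$. If
$\delta_f$ is totally real, they are real and we are done.

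In the other case, the classes of square zero in $W_\theta$ are exactly
the isotropic vectors of the rational form $w^2\cdot H^{d-2}$. This
form has the irrational isotropic line $\RR\theta$. If it were
degenerate on $W_\theta$, then by the Hodge index theorem its kernel
would be its only isotropic line, and this line would be rational. So
the form is nondegenerate and indefinite, and its isotropic vectors
span $W_\theta$.
\end{proof}

\begin{remark}
Two hypotheses above cannot simply be dropped from the method. First,
Proposition~\ref{prop:canonical} gives no contradiction for maps
without ramification. Second, Lemma~\ref{lem:forms} needs integral
pseudoeffective classes close to the ray of $\theta$, and without the
condition on $W_\theta$ there may be none. We have also not been able
to exclude the linearly growing orbits of Theorem~\ref{thm:aut}
without Vojta's conjecture.
\end{remark}

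\end{document}
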